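\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pex}{\mathrm{Pex}}
\newcommand{\pr}{\mathbb{P}}

\title{Sparse pancyclic subgraphs at the Hamiltonicity threshold:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Krivelevich proved that, for some $p^*=(1+o(1))\ln n/n$ and all $p\ge p^*$, the random graph $G(n,p)$ typically has a spanning pancyclic subgraph with $n+(1+o(1))\log_2 n$ edges. We give a short proof whose only tools are the Hamiltonicity threshold and Chernoff's bound. It works whenever $np-\ln n-\ln\ln n\to\infty$, and so also answers a question from their paper.
\end{abstract}

\section{Introduction}\label{sec:intro}

An $n$-vertex graph is \emph{pancyclic} if each of $3,4,\dots,n$ is the length of one of its cycles. Bondy \cite{Bondy} raised the problem of how few edges such a graph can have. Alon and Krivelevich \cite{AK} studied this problem inside a given host graph, by means of the following parameter.

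\begin{defin}
The \emph{pancyclicity excess} $\pex(G)$ of a pancyclic $n$-vertex graph $G$ is the least $x$ for which $G$ has a spanning pancyclic subgraph with $n+x$ edges.
\end{defin}

The cycle space of a connected graph with $n$ vertices and $n+x$ edges has dimension $x+1$, so the graph has at most $2^{x+1}-1$ cycles. Pancyclicity requires $n-2$ cycles. Hence every pancyclic $G$ satisfies
\begin{equation}\label{eq:lower}
\pex(G)\ge \log_2(n-1)-1,
\end{equation}
a bound that goes back to Bondy \cite{Bondy} and Shi \cite{Shi}. For $K_n$ it is tight up to an additive $\log^*n+O(1)$; see \cite[Chapter 4.5]{GKW}.

For the random graph $G(n,p)$, Cooper and Frieze \cite{CF} proved that pancyclicity holds with high probability exactly when Hamiltonicity does, namely when $np-\log n-\log\log n\to\infty$. In this range Cooper showed that all the cycles can typically be formed from a single Hamilton cycle, using at most two chords for each \cite{Cooper91}, and later at most one \cite{Cooper92}. The main theorem of \cite{AK} states that \eqref{eq:lower} is typically asymptotically tight for $G(n,p)$ when $p\ge p^*$, for some $p^*=(1+O(1/\log\log n))\log n/n$. Its authors asked whether this remains true all the way down to the pancyclicity threshold. We give a simpler proof of their theorem, which covers this whole range.

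\begin{thm}\label{thm:main}
Suppose that $np-\log n-\log\log n\to\infty$, and let $G\sim G(n,p)$. With high probability $G$ is pancyclic and $\pex(G)=(1+o(1))\log_2n$.
\end{thm}

The theorem of \cite{AK} follows by taking $p^*=(1+1/\log\log n)\log n/n$.

We keep the general plan of \cite{AK}. A subgraph on $o(n)$ vertices, made of paths attached to the edges of a short cycle, encodes an interval of cycle lengths in binary, as in the construction for $K_n$. Then $o(\log n)$ further edges translate this interval and supply the few missing lengths. In \cite{AK} this takes five rounds of exposure, {\L}uczak's theorem on cycle lengths, the extraction of expanders, Haxell's tree embedding theorem, and a lemma on the endpoints of Hamilton paths. We use two random graphs and none of these tools, for two reasons.

First, all the attached paths are long, so a single breadth-first exploration finds the whole small subgraph. Second, we do not extend this subgraph to a Hamilton cycle directly. We cover the other vertices by a separate cycle, and observe that an arc of this cycle of \emph{any} prescribed length can be patched in with two edges. This one observation gives the shortest cycles, the translates, and the longest cycles, including the Hamilton cycle. Both techniques are old: see \cite[Chapter 10]{BolBook} for growing neighbourhoods in random graphs, and Karp \cite{Karp} for patching cycles together by two edges.

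\paragraph*{Paper structure} Section \ref{sec:prelim} fixes terminology and quotes the two results we use. Section \ref{sec:outline} describes the subgraph and counts its edges, Section \ref{sec:find} finds it in $G(n,p)$, and Section \ref{sec:main} checks that it is pancyclic.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

Logarithms without a base are natural, intervals consist of integers, and $n$ is assumed to be large.

\begin{defin}
Let $uv$ be an edge of a graph $F$, and let $a\ge1$. An \emph{ear of weight $a$} on $uv$ is a path from $u$ to $v$ with exactly $a$ inner vertices, none of them in $F$. The edge $uv$ is its \emph{base}.
\end{defin}

An ear of weight $a$ and its base form a cycle of length $a+2$. Any cycle of $F$ that contains the base can be \emph{rerouted} through the ear, which increases its length by $a$.

\subsection{Auxiliary results}

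\begin{theorem}[Koml\'os and Szemer\'edi \cite{KS}, Bollob\'as \cite{Bol}]\label{thm:ham}
If $Nq-\log N-\log\log N\to\infty$, then $G(N,q)$ is Hamiltonian with high probability.
\end{theorem}

\begin{lemma}[Chernoff's bound, see {\cite[Theorem 2.1]{JLR}}]\label{lem:chernoff}
A binomial random variable $Z$ with mean $\mu$ satisfies $\pr(Z\le\mu/2)\le e^{-\mu/8}$.
\end{lemma}

\section{The pancyclic subgraph}\label{sec:outline}

Choose an integer $b=b(n)\to\infty$ so slowly that $b\le\log\log n$ and $np\ge\log n+\log\log n+2b^3$. Put
\[
p_1=\frac{b^3}{n},\qquad p_2=\frac{\log n+\log\log n+b^3}{n}.
\]
Since $p_1+p_2\le p$, we may assume that $G\supseteq G_1\cup G_2$, where $G_1\sim G(n,p_1)$ and $G_2\sim G(n,p_2)$ are independent. Let
\[
h=\left\lceil\tfrac23\log_bn\right\rceil,\qquad d=2h+2,\qquad L=2^kd,
\]
where $k$ is the integer for which $bn/\log n\le L<2bn/\log n$. Then
\[
\sqrt{\log n}\le d=o(\log n),\qquad k=(1+o(1))\log_2n .
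\]
Set $m=d+k+1$ and define the weights
\[
(a_1,\dots,a_m)=(d,\,d+1,\,\dots,\,2d-1,\quad d,\,2d,\,4d,\,\dots,\,2^kd).
\]
The construction has three steps; see Figure \ref{fig}.

\begin{enumerate}
\item Find a copy of the following graph $F$. Take a cycle $A$ of length $4d+4$, with a perfect matching $e,f,e_1,\dots,e_{2d}$. Add an ear of weight $2(m-2d)$ on $f$, and let $e_{2d+1},\dots,e_m$ be disjoint edges of this ear that pair up its inner vertices. Rerouting $A$ through this ear gives a cycle $B$ of length $2m+4$. Finally, for each $i\in[1,m]$ add an ear $P_i$ of weight $a_i$ on $e_i$.

The number of vertices of $F$ is
\[
s=2m+4+\sum_{i=1}^m a_i=2L+O(\log^2n)\le3L,
\]
and the number of its edges is $s+m+1$.

\item Find a cycle $C$ on the remaining $N=n-s$ vertices.

\item For every $t\in[1,N]$, find an ear $Q_t$ of weight $t$ on some edge of $P_m$, such that the inner vertices of $Q_t$ form an arc of $C$. Only the first and last edges of $Q_t$ lie outside $C$. Different ears $Q_t$ may overlap.
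\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (0,0) circle (1.3);
\draw[thick] (120:1.3) -- (240:1.3);
\node at (-0.98,0) {$A$};
\node at (-0.45,0) {$f$};
\node at (0.75,-0.6) {$B$};
\foreach \ang/\rad in {142/1.8,167/1.85,193/1.9,218/1.95,95/2.1,65/2.3,265/2.4,295/2.7}
  {\draw (\ang-6:1.3) .. controls (\ang-10:\rad) and (\ang+10:\rad) .. (\ang+6:1.3);}
\draw (6:1.3) .. controls (2,0.9) and (3.6,1.1) .. (3.6,0.15) -- (3.6,-0.15)
  .. controls (3.6,-1.1) and (2,-0.9) .. (-6:1.3);
\node at (2.6,0) {$P_m$};
\draw (7,0) circle (1.7);
\node at (7,0) {$C$};
\draw[very thick,blue] (3.6,0.15) -- (5.528,0.85) arc (150:210:1.7) -- (3.6,-0.15);
\fill (3.6,0.15) circle (1.6pt);
\fill (3.6,-0.15) circle (1.6pt);
\node[blue] at (4.75,0) {$Q_t$};
\end{tikzpicture}
\caption{The graph $F$ (left), the cycle $C$ and one ear $Q_t$. The left circle is $B$, and its chord $f$ cuts off $A$.}\label{fig}
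\end{figure}

We keep only a few of the ears $Q_t$. Let
\[
T=[1,5d+1]\ \cup\ \{L,2L,\dots,\lfloor N/L\rfloor L\}\ \cup\ [N-d,N],
\qquad H=F\cup C\cup\bigcup_{t\in T}Q_t .
\]
As $|T|\le6d+2+n/L=o(\log n)$, the spanning subgraph $H$ satisfies
\begin{equation}\label{eq:upper}
|E(H)|\le(s+m+1)+N+2|T|=n+(1+o(1))\log_2n.
\end{equation}

\section{Finding $H$ in $G(n,p)$}\label{sec:find}

\subsection*{Step 1}

Regard $A-e$ as an ear on $e$. Then $F$ is built from the single edge $e$ by adding $m+2$ ears one after another. Each has weight at least $d$, and their bases are pairwise disjoint and have their endpoints in $V(B)$.

\begin{lemma}\label{lem:embed}
With high probability a copy of $F$ can be found in $G_1\cup G_2$ by a procedure that, in $G_2$, examines only pairs meeting the copy of $V(B)$.
\end{lemma}

\begin{proof}
Let $w=\lceil\log n/b^2\rceil$. We maintain a set $U$ of available vertices, initially $V(G)$, from which we remove sets called \emph{layers}. To begin, remove two layers of size $\lceil n^{2/3}\rceil$, and take a $G_1$-edge between them as $e$.

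Suppose that the next ear has weight $a\ge d=2h+2$, and that its base has been embedded as $uv$. Grow $r=h+1$ layers from $u$, and then $r=a-h-1\ge h+1$ layers from $v$. In each case the layers $X_1,\dots,X_r$ have sizes
\[
\underbrace{w,\ \dots,\ w}_{r-h},\ bw,\ b^2w,\ \dots,\ b^hw .
\]
Here $X_1$ is chosen among the $G_2$-neighbours in $U$ of the starting vertex, and $X_{i+1}$ among the $G_1$-neighbours in $U$ of $X_i$. Each layer leaves $U$ as soon as it is chosen. Now take a $G_1$-edge between the two last layers. Tracing back from its endpoints gives a path from $u$ to $v$ with one inner vertex in each of the $a$ layers. This is the required ear.

Since $n^{2/3}\le b^hw\le n^{2/3+o(1)}$, the number of vertices ever removed from $U$ is at most
\[
sw+O(mb^hw)=O(n/b)+n^{2/3+o(1)}=o(n).
\]
So $|U|\ge n/2$ throughout.

No pair is examined twice in the same graph. Indeed, in $G_2$ we search from endpoints of bases, and in $G_1$ from layers (from two at once when we join them). The bases are disjoint, as are the layers, so in each graph we search from a vertex at most once, and only after it has left $U$. Thus, when a pair is examined, neither of its vertices has been searched from earlier in that graph. The following bounds therefore hold conditionally on the history.

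\begin{itemize}
\item The number of candidates for $X_1$ is binomial with mean $|U|p_2\ge\frac12\log n\ge2w$. By Lemma \ref{lem:chernoff}, there are too few with probability at most $n^{-1/16}$.

\item Since $p_1|X_i|\le1$, the number of candidates for $X_{i+1}$ is binomial with mean
\[
|U|\left(1-(1-p_1)^{|X_i|}\right)\ge\frac n2\cdot\frac{p_1|X_i|}{2}=\frac{b^3|X_i|}{4}\ge2b|X_i|.
\]
There are too few with probability at most $e^{-b^3w/32}\le n^{-b/32}$.

\item Two layers of size at least $n^{2/3}$ have no $G_1$-edge between them with probability at most $(1-p_1)^{n^{4/3}}\le e^{-n^{1/3}}$.
\end{itemize}

The first and third situations arise $O(\log n)$ times, and the second at most $n$ times. Hence the procedure fails with probability $o(1)$.
\end{proof}

Condition on a successful run, and identify $F$ with its copy. All pairs disjoint from $V(B)$ are still unexamined in $G_2$.

\subsection*{Step 2}

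Let $R=V(G)\setminus V(F)$; this set includes the layer vertices that were not used in $F$. Then $G_2[R]\sim G(N,p_2)$. Since $sp_2\le 3Lp_2=O(b)$, we have
\[
Np_2=\log n+\log\log n+b^3-O(b).
\]
By Theorem \ref{thm:ham}, with high probability $G_2[R]$ has a Hamilton cycle. Condition on $G_2[R]$ and fix such a cycle $C=y_1y_2\dots y_N$, with indices taken modulo $N$.

\subsection*{Step 3}

\begin{lemma}\label{lem:patch}
With high probability $G_2$ contains an ear $Q_t$ as in Step 3 for every $t\in[1,N]$.
\end{lemma}

\begin{proof}
Split the $L$ inner vertices of $P_m$ into $L/2$ disjoint edges $x_ix_i'$ of $P_m$. No pair between these vertices and $R$ has been examined in $G_2$. Fix $t$. If
\[
x_iy_j\in E(G_2)\quad\text{and}\quad x_i'y_{j+t-1}\in E(G_2)
\]
for some $i\in[1,L/2]$ and $j\in[1,N]$, then we can take $Q_t=x_iy_jy_{j+1}\dots y_{j+t-1}x_i'$. These $LN/2$ events depend on disjoint sets of pairs, so they are independent. The probability that none of them occurs is
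\[
(1-p_2^2)^{LN/2}\le\exp\left(-\frac{\log^2n}{n^2}\cdot\frac{bn}{\log n}\cdot\frac n4\right)=n^{-b/4}.
\]
A union bound over $t$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We have shown that $G$ contains $H$ with high probability. By \eqref{eq:lower} and \eqref{eq:upper}, it remains to check that $H$ is pancyclic. We start with the cycles of $F$.

\begin{lemma}\label{lem:F}
\leavevmode
\begin{enumerate}
\item[(i)] $F$ has a cycle of every length in $[5d+4,2L]$.
\item[(ii)] If $\ell=s$ or $s-d-L<\ell\le s-d$, then $F$ has a cycle of length $\ell$ that contains $P_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le j\le k+1$. Every integer in $[d,d+2^jd)$ can be written as $x+yd$ with $d\le x<2d$ and $0\le y<2^j$. Expanding $y$ in binary, we see that
\begin{equation}\label{eq:sums}
\text{the subset sums of }a_1,\dots,a_{d+j}\text{ cover }[d,\,d+2^jd).
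\end{equation}

(i) Reroute $A$ through subsets of $P_1,\dots,P_{2d}$, and $B$ through subsets of $P_1,\dots,P_m$. By \eqref{eq:sums} with $j=d$ and $j=k+1$, this gives all lengths in
\[
[5d+4,\ 5d+4+2^dd)\qquad\text{and}\qquad[2m+4+d,\ 2m+4+d+2L),
\]
respectively. These intervals overlap, as $2^d\ge2^{\sqrt{\log n}}>2m$.

(ii) Rerouting $B$ through all of $P_1,\dots,P_m$ gives a cycle of length $s$. By \eqref{eq:sums} with $j=k$, leaving out a subset of $P_1,\dots,P_{m-1}$ shortens it by any desired amount in $[d,d+L)$.
\end{proof}

\begin{lemma}
The graph $H$ is pancyclic.
\end{lemma}

\begin{proof}
We find a cycle of length $\ell$ in each of four ranges, which together cover $[3,n]$.
\begin{itemize}
\item If $3\le\ell\le5d+3$, take $Q_{\ell-2}$ together with its base.

\item If $5d+4\le\ell\le s-d$, then one of the two parts of Lemma \ref{lem:F} applies, since $s-d-L\le2L$.

\item If $s-d<\ell\le n-d$, then $x=\ell-(s-d)$ lies in $[1,N]$. As $T$ contains $N$ and all positive multiples of $L$ up to $N$, there is $t\in T$ with $x\le t<x+L$. Then $s-d-L<\ell-t\le s-d$, so by Lemma \ref{lem:F}(ii) some cycle of length $\ell-t$ in $F$ contains $P_m$. Reroute it through $Q_t$.

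\item If $n-d<\ell\le n$, then $t=\ell-s\in[N-d,N]\subseteq T$. Reroute the cycle of length $s$ from Lemma \ref{lem:F}(ii) through $Q_t$.\qedhere
\end{itemize}
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
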